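\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\vp}{\varphi}

\title[Toeplitz-composition $C^*$-algebras]
{Toeplitz-composition $C^*$-algebras for inner functions and general analytic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\vp$ be an analytic self-map of the disk which is not an automorphism of
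finite order. Let $\OC_\vp$ be the $C^*$-algebra generated by $T_z$ and $C_\vp$
on the Hardy space, modulo the compact operators. We show that $\OC_\vp$ is a
relative Cuntz-Pimsner algebra whenever $\vp$ is not parabolic, with no
assumption on the boundary regularity of $\vp$. It is canonically a
Cuntz-Pimsner algebra over $C(\T)$ if and only if the singular parts of the
Aleksandrov-Clark measures of $\vp$ have continuously varying mass. This covers
all inner functions, parabolic or not. For an inner function of degree at least
two, possibly infinite, $\OC_\vp$ is simple exactly when the Julia set is the
circle. We classify these simple algebras and the corresponding
Toeplitz-composition algebras.

\medskip\par\noindent
KEYWORDS: composition operator, Toeplitz operator, inner function,
Aleksandrov-Clark measure, Cuntz-Pimsner algebra

\medskip\par\noindent
AMS SUBJECT CLASSIFICATION: 46L55, 47B33, 46L08, 30J05
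\end{abstract}

\maketitle

\section{Introduction}

Every analytic self-map $\vp$ of the open unit disk $\D$ induces a bounded
operator $C_\vp h=h\circ\vp$ on the Hardy space $H^2$; see
\cite{CoM}. Together with the shift $T_z$ it generates the
Toeplitz-composition $C^*$-algebra $\TC_\vp$. The quotient $\OC_\vp$ of
$\TC_\vp$ by the compact operators governs the Fredholm theory of the operators
built from $T_z$, $C_\vp$ and their adjoints.

Earlier descriptions of $\OC_\vp$ deal mainly with two families of rational
symbols. The first consists of linear fractional maps. Jury \cite{J1} obtained
crossed products of $C(\T)$ from automorphisms, and non-automorphisms were
treated by Kriete, MacCluer and Moorhouse \cite{KMM} and by Quertermous
\cite{Q}. The second consists of finite Blaschke products $R$. When $R(0)=0$ and
$\deg R\ge2$, Hamada and Watatani \cite{HW} identified $\OC_R$ with the simple
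purely infinite algebra $\cO_R(J_R)$ of Kajiwara and Watatani \cite{KW}, which
is a Cuntz-Pimsner algebra \cite{Pi} over $C(\T)$. The work closest to ours is
that of Hamada \cite{H}. He obtained a Cuntz-Pimsner description without the
condition $R(0)=0$, characterized simplicity, and showed that the degree
classifies the simple algebras $\OC_R$ with $\deg R\ge2$.

Some relations between the generators are known for more general symbols. Jury
\cite{J2} analyzed $C_\vp^*T_aC_\vp$ by means of Aleksandrov-Clark measures and
proved that it is a Toeplitz operator when $\vp$ is inner. Related results are
due to Courtney, Muhly and Schmidt \cite{CMS}. However, the isomorphism theorems
of \cite{HW,H} use a finite basis of a Hilbert bimodule and a covering map of
the circle. For a general symbol neither is available.

In this paper we study $\OC_\vp$ for an arbitrary symbol. We set aside the
automorphisms of finite order $q$, for which $\OC_\vp\cong C(\T)\rtimes\Z/q\Z$ by
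\cite{J1}. To each $\vp$ we attach a coefficient algebra $B_\vp$, containing
$C(\T)$ in its center, and a Hilbert bimodule $X_\vp$ over it. Our first main
theorem (Theorem \ref{thm:general}) says that $\OC_\vp$ is a relative
Cuntz-Pimsner algebra of $X_\vp$ for every non-parabolic $\vp$. The statement
fails for some parabolic maps. Our second main theorem (Theorem \ref{thm:sharp})
finds all symbols for which a theorem of the form given in \cite{HW} holds, that
is, with coefficient algebra $C(\T)$. They are those for which the singular part
of the Aleksandrov-Clark measure $\mu_\alpha$ has mass depending continuously on
$\alpha$. Every inner function has this property, and so do some non-inner maps
with $C_\vp$ not compact.

For all these symbols we compute the $K$-groups and give a criterion for
simplicity. If $\vp$ is inner of infinite degree and its Julia set is $\T$, then
$\OC_\vp$ is simple and purely infinite. Its isomorphism class is determined by,
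and determines, the number of maximal arcs across which $\vp$ continues
analytically. The classification lifts to the algebras $\TC_\vp$. In particular
the isomorphism $\OC_R\cong\OC_{z^n}$ of \cite{HW} improves to
$\TC_R\cong\TC_{z^n}$. When the singular mass is discontinuous we do not compute
$B_\vp$, and we do not decide which parabolic maps satisfy the conclusion of
Theorem \ref{thm:general}.

\section{Toeplitz-composition $C^*$-algebras}

Let $m$ be normalized Lebesgue measure on $\T$ and $L^2=L^2(\T,m)$. We regard
$H^2$ as a subspace of $L^2$, with orthogonal projection $P$. For
$f\in L^\infty$ we write $M_f$ for multiplication by $f$ on $L^2$ and put
$T_f=PM_f|_{H^2}$. The Poisson kernel is $p_w(\alpha)=(1-|w|^2)/|\alpha-w|^2$.

\begin{defn}
Let $\vp:\D\to\D$ be analytic. We put $\TC_\vp=C^*(T_z,C_\vp)$ and
$\OC_\vp=\TC_\vp/K(H^2)$. The classes of $T_z$ and $C_\vp$ in $\OC_\vp$ are
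denoted by $u$ and $c$. We identify $a\in C(\T)$ with $a(u)$, the class of $T_a$.
\end{defn}

We say that $\vp$ has \emph{finite order} if some iterate $\vp^{\circ q}$,
$q\ge1$, is the identity. We call $\vp$ \emph{parabolic} if it is not the
identity and has a fixed point on $\T$ with angular derivative $1$.

For $x\in\T$ let $\vp(x)$ be the nontangential limit if it exists, and $0$
otherwise. Put $E=\{x\in\T\,;\,|\vp(x)|=1\}$ and let $\tau:E\to\T$ be the
restriction of $\vp$. This is a partially defined Borel map of the circle. The
Aleksandrov-Clark measures $\mu_\alpha$, $\alpha\in\T$, are the positive measures
determined by
\begin{equation}\label{eq:herglotz}
 \frac{\alpha+\vp(z)}{\alpha-\vp(z)}=\int\frac{x+z}{x-z}\,d\mu_\alpha(x)
 +i\operatorname{Im}\frac{\alpha+\vp(0)}{\alpha-\vp(0)},\qquad z\in\D.
\end{equation}
Let $\mu_\alpha=h_\alpha m+\sigma_\alpha$ be the Lebesgue decomposition. We use
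the following facts from \cite[Chapter 9]{CMR}.
\begin{enumerate}
\item[(A1)] The map $\alpha\mapsto\mu_\alpha$ is weak-$*$ continuous. We have
$h_\alpha(x)=p_{\vp(x)}(\alpha)$ off $E$ and $h_\alpha=0$ on $E$.
\item[(A2)] The measure $\sigma_\alpha$ is concentrated on $\tau^{-1}(\alpha)$.
\item[(A3)] A point $\zeta$ is an atom of $\sigma_\alpha$ if and only if
$\vp(\zeta)=\alpha$ and $\vp$ has a finite angular derivative at $\zeta$. Its
mass is then $1/|\vp'(\zeta)|$.
\item[(A4)] $\int\mu_\alpha(F)\,dm(\alpha)=m(F)$ for every Borel set $F$.
\end{enumerate}

\begin{defn}
The \emph{transfer operator} $\cL=\cL_\vp$ acts on bounded Borel functions by
$\cL f(\alpha)=\int f\,d\sigma_\alpha$. The function
$s_\vp(\alpha)=\cL1(\alpha)=\|\sigma_\alpha\|$ is the \emph{singular mass} of
$\vp$.
\end{defn}

For $0<r<1$ put $D_r=\{x\in\T\,;\,r<|\vp(x)|<1\}$ and
\[
 \cL_rf(\alpha)=\cL f(\alpha)+\int_{D_r}fh_\alpha\,dm
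 =\int f\,d\mu_\alpha-\int_{\{|\vp|\le r\}}fh_\alpha\,dm .
\]
By (A1), $\cL_r$ preserves $C(\T)$. If $f\ge0$, then $\cL_rf$ decreases
pointwise to $\cL f$ as $r\uparrow1$.

Let $\omega_x=\delta_{\tau(x)}$ for $x\in E$ and $\omega_x=p_{\vp(x)}m$ for
$x\notin E$. As measures on $\T^2$,
\begin{equation}\label{eq:joint}
 d\omega_x(\alpha)\,dm(x)=d\mu_\alpha(x)\,dm(\alpha).
\end{equation}
Indeed, for $x\notin E$ this is (A1). Subtracting that part from (A4) gives
$\int\sigma_\alpha\,dm(\alpha)=1_Em$, and (A2) gives the rest.

For a bounded Borel function $K$ on $\T^2$ we define
\[
 (C[K]h)(x)=\int K(x,\alpha)h(\alpha)\,d\omega_x(\alpha),\qquad h\in L^2.
\]
The Cauchy-Schwarz inequality and \eqref{eq:joint} give
\begin{align}
 \|C[K]h\|^2&\le\int|h(\alpha)|^2\int|K(x,\alpha)|^2\,d\mu_\alpha(x)\,dm(\alpha),
 \label{eq:schur1}\\
 \|C[K]^*h\|^2&\le\sup_\beta\|\mu_\beta\|
 \int|h(x)|^2\int|K(x,\alpha)|^2\,d\omega_x(\alpha)\,dm(x).\label{eq:schur2}
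\end{align}
The operator $C=C[1]$ agrees with $C_\vp$ on polynomials, hence on $H^2$. It
commutes with complex conjugation. Thus it preserves both $H^2$ and the space of
conjugates of $H^2$ functions, and $CP-PC$ has finite rank. The operator
$M_{1_{\{|\vp|\le r\}}}C$ is compact, since it has a bounded kernel with respect
to $m\times m$.

\section{$C^*$-algebras associated with analytic self-maps}

Let $X$ be a Hilbert bimodule ($C^*$-correspondence) over a $C^*$-algebra $A$,
with left action $\phi$. We do not require $X$ to be full or $\phi$ to be
injective. Let $K(X)$ be the closed span of the operators
$\theta_{\xi,\eta}=\xi(\eta|\,\cdot\,)_A$, and put
$I_X=\phi^{-1}(K(X))\cap(\ker\phi)^\perp$. A \emph{representation} of $X$
consists of a $*$-homomorphism $\rho$ on $A$ and a linear map $S$ on $X$ with
\[
 \rho(a)S_\xi=S_{\phi(a)\xi},\qquad S_\xi^*S_\eta=\rho((\xi|\eta)_A).
\]
It induces a $*$-homomorphism $\psi$ on $K(X)$ with
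$\psi(\theta_{\xi,\eta})=S_\xi S_\eta^*$. For an ideal $I\subset I_X$, the
relative Cuntz-Pimsner algebra $\cO(I,X)$ is universal for the representations
with $\rho=\psi\circ\phi$ on $I$. For $I=I_X$ these representations are called
\emph{covariant}, and the algebra is the Cuntz-Pimsner algebra $\cO_X$. A
\emph{gauge action} is an action $\gamma$ of $\T$ fixing $\rho(A)$ with
$\gamma_\lambda(S_\xi)=\lambda S_\xi$. Every $\cO(I,X)$ has one, and contains
copies of $A$ and $X$. We need four known results.
\begin{enumerate}
\item[(P1)] If $\rho$ is injective and the $C^*$-algebra generated by $(\rho,S)$
has a gauge action, then this algebra is canonically isomorphic to $\cO(I,X)$
with $I=\rho^{-1}(\psi(K(X)))$ \cite{K2,Kak}.
\item[(P2)] A covariant representation with $\rho$ injective is faithful on the
fixed point algebra $\cO_X^\gamma$ \cite[Proposition 6.3]{K1}.
\item[(P3)] An ideal $I$ of $A$ is the intersection of $A$ with an ideal of
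$\cO_X$ if and only if $(X|\phi(I)X)_A\subset I$ and every $a\in I_X$ with
$(X|\phi(a)X)_A\subset I$ lies in $I$ \cite{K2}.
\item[(P4)] There is a cyclic exact sequence
\[
 \cdots\to K_i(I_X)\xrightarrow{\iota_*-[X]}K_i(A)\to K_i(\cO_X)
 \to K_{1-i}(I_X)\to\cdots,
\]
where $\iota$ is the inclusion and $[X]\in KK(I_X,A)$ is the class of $X$. If
$A$ is commutative and $A,X$ are separable, then $\cO_X$ is nuclear and
satisfies the UCT \cite[Sections 7 and 8]{K1}.
\end{enumerate}

\begin{defn}
Let $B_\vp$ be the smallest $C^*$-subalgebra of $\OC_\vp$ which contains $C(\T)$
and is invariant under $b\mapsto c^*bc$. Put
\[
 X_\vp=\overline{\spn}\,B_\vp cB_\vp,\qquad
 I_\vp=B_\vp\cap\overline{\spn}\,X_\vp X_\vp^* .
\]
With the inner product $\xi^*\eta$, the space $X_\vp$ is a Hilbert bimodule over
$B_\vp$.
\end{defn}

This is the usual bimodule of the completely positive map $b\mapsto c^*bc$.
Algebras of such bimodules generalize the crossed products of Exel \cite{Ex} and
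are studied in \cite{IMV,Kw}. The difficulty is to show that $\OC_\vp$ satisfies
no further relations.

\section{Transfer operators and the gauge action}

In this section $\vp$ is arbitrary and $B=B_\vp$. Represent the Calkin algebra of
$L^2$ faithfully and unitally on a Hilbert space $\mathcal H$, and let $\pi(T)$
be the image of an operator $T$. Then $\OC_\vp$ acts faithfully on
$H=\pi(P)\mathcal H$. This subspace reduces $\pi(M_z)$ and $\pi(C)$, whose
restrictions are $u$ and $c$. For $f\in L^\infty$ let $N_f=\pi(M_f)$, a normal
operator on $\mathcal H$. If $f\in H^\infty$, it leaves $H$ invariant, and we put
$t_f=N_f|_H$. Let $Q$ be the spectral measure of $u$ on $H$, and write $f(u)$ for
the Borel functional calculus.

\begin{lem}\label{lem:borel}
The linear map $\Lambda(f)=(\cL f)(u)-c^*f(u)c$ on the bounded Borel functions is
positive. Moreover $cQ(F)=Q(\tau^{-1}F)c$ for every Borel set $F\subset\T$.
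\end{lem}

\begin{proof}
Let $f\ge0$ be continuous. Apply \eqref{eq:schur1} with
$K(x,\alpha)=f(x)^{1/2}1_{\{|\vp|>r\}}(x)$. Modulo compact operators this gives
$c^*f(u)c\le(\cL_rf)(u)$, and letting $r\uparrow1$ gives $\Lambda(f)\ge0$. For
$\xi\in H$, both $\langle c^*f(u)c\xi,\xi\rangle$ and
$\langle(\cL f)(u)\xi,\xi\rangle$ are integrals of $f$ against finite Borel
measures. So the inequality extends to Borel functions $f\ge0$.

By (A2), $\cL1_{\T\setminus\tau^{-1}F}$ vanishes on $F$. Hence
$Q(\T\setminus\tau^{-1}F)cQ(F)=0$. The same holds for $\T\setminus F$, whose
preimage is disjoint from that of $F$. The second assertion follows.
\end{proof}

We now look for operators commuting with $B$. For $\theta\in H^\infty$ with
$\|\theta\|_\infty\le1$, put
\[
 H_\theta=\{\xi\in H\,;\,N_\theta^*N_\theta\xi=\xi,\
 N_\theta^{*n}\xi\in H\text{ for all }n\ge1\}.
\]
This is the largest subspace of $H$ which reduces $N_\theta$ to a unitary. Let
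$v_\theta$ be equal to $N_\theta$ on $H_\theta$ and to $0$ on $H\ominus H_\theta$.

\begin{lem}\label{lem:unitary}
Every $v_\theta$ commutes with $B$. In particular $u=v_z$ is central in $B$.
\end{lem}

\begin{proof}
Put $\Theta=\theta\circ\vp$. Since $C_\vp T_\theta=T_\Theta C_\vp$, the operator
$c|_{H_\theta}$ intertwines the normal operators $N_\theta|_{H_\theta}$ and
$N_\Theta$. By the Fuglede-Putnam theorem it also intertwines their adjoints.
Hence $cH_\theta\subset H_\Theta$.

Next let $K(x,\alpha)=\theta(\alpha)-\Theta(x)$, so that
\[
 C[K]=CM_\theta-M_\Theta C,\qquad C[\overline K]=CM_\theta^*-M_\Theta^*C.
\]
As $\Theta(x)=\int\theta\,d\omega_x$ a.e., we have
$\int|K|^2d\omega_x\le1-|\Theta(x)|^2$ a.e. By \eqref{eq:schur2}, both
$\pi(C[K])^*$ and $\pi(C[\overline K])^*$ vanish on
$\ker(1-N_\Theta^*N_\Theta)$. Thus for $\xi\in H_\Theta$,
\[
 N_\theta^*c^*\xi=c^*N_\Theta^*\xi,\qquad N_\theta c^*\xi=c^*N_\Theta\xi .
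\]
Hence $c^*H_\Theta\subset H_\theta$. Altogether $cv_\theta=v_\Theta c$ and
$cv_\theta^*=v_\Theta^*c$.

Therefore the commutant of the family of all $v_\theta$ and $v_\theta^*$ is
invariant under $b\mapsto c^*bc$. It contains $u$, because $N_z$ commutes with
$N_\theta$ and $\pi(P)$. So it contains $B$.
\end{proof}

For $h\in H^2$ and $w\in\D$ put
\[
 \Var_w(h)=\int|h-h(w)|^2p_w\,dm=(1-|w|^2)\Bigl\|\frac{h-h(w)}{z-w}\Bigr\|^2 .
\]
Let $\mathcal Y$ be the set of bounded operators $Y:L^2\to H^2$ for which there
is a positive harmonic function $F$ on $\D$ with
\[
 \Var_w(Yf)\le F(w)\|f\|^2,\qquad w\in\D,\ f\in L^2.
\]
Let $Z\subset H$ be the closed span of the ranges of $\pi(Y)$, $Y\in\mathcal Y$.

\begin{lem}\label{lem:variance}
The subspace $Z$ reduces $B$, and each element of $B$ acts on $Z$ as a bounded
Borel function of $u$.
\end{lem}

\begin{proof}
Subordination gives $\Var_w(h\circ\vp)\le\Var_{\vp(w)}(h)$. Also
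\[
 \Var_w(zh)=\Var_w(h)+(1-|w|^2)|h(w)|^2 ,
\]
so that $\Var_w(T_zh)\le\Var_w(h)+\|h\|^2$ and $\Var_w(T_z^*h)\le\Var_w(h)$.
Thus $\mathcal Y$ is stable under left multiplication by $C_\vp$, $T_z$ and
$T_z^*$. Hence $Z$ reduces $u$ and $cZ\subset Z$.

By \eqref{eq:joint}, for $h\in H^2$,
\[
 \langle T_{\cL_r1}h,h\rangle-\int_{\{|\vp|>r\}}|Ch|^2\,dm
 =\int_{D_r}\Var_{\vp(x)}(h)\,dm(x).
\]
Since $0\le\Lambda(1)\le(\cL_r1)(u)-c^*c$, it follows for $Y\in\mathcal Y$ that
\[
 \|\pi(Y)^*\Lambda(1)\pi(Y)\|\le\int_{D_r}F(\vp(x))\,dm(x).
\]
By Fatou's lemma $\int_{\T\setminus E}F\circ\vp\,dm\le F(\vp(0))$, so the right
side tends to $0$ as $r\uparrow1$. Hence $\Lambda(1)$ vanishes on $Z$. As
$\Lambda$ is positive, every $\Lambda(f)$ vanishes on $Z$.

The operators which are reduced by $Z$ and act there as bounded Borel functions
of $u$ form a $C^*$-algebra containing $u$. If $b$ belongs to it and acts as
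$f(u)$, then
\[
 c^*bc\,\xi=c^*f(u)c\,\xi=(\cL f)(u)\xi,\qquad\xi\in Z,
\]
and similarly for $b^*$. So $c^*bc$ belongs to it too, and it contains $B$.
\end{proof}

For $\zeta\in\T$ and a fixed real number $t$ put
\[
 g_\zeta(z)=\Bigl(\frac{\zeta-z}{\zeta+z}\Bigr)^{it},
\]
using the principal branch. This function is invertible in $H^\infty$. Imaginary
powers of this kind underlie Cowen's proof \cite{Co} that $C_\vp$ is similar to
$\lambda C_\vp$, $|\lambda|=1$, for hyperbolic symbols. We need unitaries in
place of similarities, and we need them at all boundary cycles.

\begin{lem}\label{lem:commute}
The operator $t_{g_\zeta}$ commutes with $B$.
\end{lem}

\begin{proof}
We may assume $t\ne0$. Write $g=g_\zeta$, $d=e^{\pi|t|/2}$ and
$\theta_\pm=d^{-1}g^{\pm1}$. Then $|\theta_\pm|\le1$, and $|g|\in\{d,d^{-1}\}$
a.e.\ on $\T$. The largest subspace of $H$ which reduces $N_g$ is
\[
 H'=\{\xi\in H\,;\,N_g^{*n}\xi\in H\text{ for all }n\ge1\}.
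\]
Splitting it by the two eigenvalues of $N_g^*N_g$, we get
$H'=H_{\theta_+}\oplus H_{\theta_-}$, and $t_g=dv_{\theta_+}+d^{-1}v_{\theta_-}^*$
on $H'$. By Lemma \ref{lem:unitary}, $H'$ reduces $B$ and $t_g$ commutes with $B$
there.

The operator $t_g$ commutes with all Borel functions of $u$. By Lemma
\ref{lem:variance}, it remains to prove $H\ominus H'\subset Z$. This subspace is
the closed span of the ranges of $\pi(Y)$, where $Y=PM_G(1-P)$ and $G=g^n$,
$n\ge1$. We check that $Y\in\mathcal Y$.

Let $f\perp H^2$ and $h=P(Gf)$. Multiplication by $1/(z-w)$ preserves
$(H^2)^\perp$, so
\[
 \frac{h-h(w)}{z-w}=P\Bigl(\frac{h}{z-w}\Bigr)
 =P\Bigl(\frac{G-G(w)}{z-w}f\Bigr).
\]
Put $\delta(w)=\min|w\pm\zeta|$. Both $G$ and $\delta G'$ are bounded on $\D$.
Use the second bound if $|z-w|\le\delta(w)/2$ and the first otherwise. This gives
$|G(z)-G(w)|\le M|z-w|/\delta(w)$ for a constant $M$. Hence
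\[
 \Var_w(h)\le M^2\bigl(p_w(\zeta)+p_w(-\zeta)\bigr)\|f\|^2 .\qedhere
\]
\end{proof}

Let $w_\zeta$ be the unitary in the polar decomposition of the invertible
operator $t_{g_\zeta}$. It commutes with $B$, and hence with $Q$.

\begin{lem}\label{lem:local}
Suppose that $\vp$ has a finite angular derivative at $\zeta$. Put
$\eta=\vp(\zeta)$ and $\kappa=|\vp'(\zeta)|$. Then
\[
 Q(\{\zeta\})\,c\,w_\eta=\kappa^{it}w_\zeta\,Q(\{\zeta\})\,c .
\]
If $\eta=\zeta$ and $\kappa\ne1$, then for each $M$ the fixed points on $\T$ with
angular derivative at most $M$ do not accumulate at $\zeta$.
\end{lem}

\begin{proof}
Rotating the two variables separately, we may assume $\zeta=\eta=1$. Write
$g=g_1$, and put $R(x,\alpha)=(1-\alpha)/(1-x)$ for $\alpha\ne1$.

Take real parts in \eqref{eq:herglotz} at $z=r$, divide by $1-r^2$ and let
$r\uparrow1$. The Julia-Carath\'eodory theorem and monotone convergence of
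$r/|x-r|^2$ give
\[
 \int|R|^2\,d\mu_\alpha=\kappa .
\]
We may therefore let $z=r\uparrow1$ in \eqref{eq:herglotz} itself, by dominated
convergence. Multiplying the result by $(\alpha-1)/2$, we get
\[
 \int R\,d\mu_\alpha=1+O(|\alpha-1|).
\]
Let $b\in C(\T)$ satisfy $0\le b\le1$ and $b=1$ near $1$. As $\alpha\to1$, $R$
tends to $0$ uniformly on the support of $1-b$. Hence
\[
 \lim_{\alpha\to1}\int b\,|R-\kappa|^2\,d\mu_\alpha
 =\kappa-2\kappa+\kappa^2\int b\,d\mu_1 .
\]
Since $\mu_1(\{1\})=1/\kappa$, a suitable $b$ makes this as small as we like.
Thus, as an open arc $I\ni1$ shrinks to $1$,
\begin{equation}\label{eq:conc}
 \sup_{\alpha\in I\setminus\{1\}}\int_I|R(x,\alpha)-\kappa|^2\,d\mu_\alpha(x)
 \longrightarrow0 .
\end{equation}
A fixed point $\alpha\in I\setminus\{1\}$ with angular derivative at most $M$
contributes at least $|1-\kappa|^2/M$ to the integral, by (A3). This proves the
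last assertion.

The function $K(x,\alpha)=g(\alpha)-\kappa^{it}g(x)$ is bounded. When $x,\alpha$
are near $1$ and $R$ is near $\kappa$ it is small, because then
$g(\alpha)/g(x)=(R(1+x)/(1+\alpha))^{it}$. By Chebyshev's inequality,
\eqref{eq:conc} holds with $K$ in place of $R-\kappa$. Now \eqref{eq:schur1}
shows that $\|M_{1_I}C[K]M_{1_I}\|\to0$, and likewise for $\overline K$.

Multiply on both sides by a continuous function $0\le b\le 1$ supported in $I$
with $b(1)=1$, apply $\pi$, and compress to $Q(\{1\})H$. By Lemma
\ref{lem:borel}, $c_0=Q(\{1\})c$ equals $Q(\{1\})cQ(\{1\})$. We obtain
\[
 c_0t_g=\kappa^{it}t_gc_0,\qquad c_0t_g^*=\kappa^{-it}t_g^*c_0 .
\]
So $c_0$ commutes with $|t_g|$, and the first assertion follows.
\end{proof}

We come to the first main theorem.

\begin{thm}\label{thm:general}
Let $\vp$ be any analytic self-map of $\D$ which is neither parabolic nor of
finite order. Then there is an action $\gamma$ of $\T$ on $\OC_\vp$ with
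$\gamma_\lambda(u)=u$ and $\gamma_\lambda(c)=\lambda c$. Moreover
\[
 \OC_\vp\cong\cO(I_\vp,X_\vp)
\]
by an isomorphism which is the identity on $B_\vp$ and $X_\vp$.
\end{thm}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:goal}
 \|p(u,\lambda c)\|\le\|p(u,c)\|
\end{equation}
for every $\lambda\in\T$ and every noncommutative $*$-polynomial $p$. For then
$\gamma$ exists. Its fixed point algebra is invariant under $b\mapsto c^*bc$, so
it contains $B$, and (P1) applies. We prove \eqref{eq:goal} on two complementary
reducing subspaces.

Let $\Pi$ be the union of those cycles of $\tau$ at all of whose points $\vp$ has
a finite angular derivative. Let $\zeta_0,\dots,\zeta_q=\zeta_0$ be such a cycle,
with $\kappa_j=|\vp'(\zeta_j)|$. By the chain rule, $\zeta_0$ is a fixed point of
$\vp^{\circ q}$ with angular derivative $\kappa=\kappa_0\cdots\kappa_{q-1}$. If
$\kappa=1$, then $\zeta_0$ is the Denjoy-Wolff point of
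$\vp^{\circ q}\ne\mathrm{id}$, hence of $\vp$, and $\vp$ is parabolic. So
$\kappa\ne1$. The last assertion of Lemma \ref{lem:local}, applied to the
iterates, now shows that $\Pi$ is countable. Put $e=Q(\Pi)$, so that
$eH=\bigoplus_{\zeta\in\Pi}Q(\{\zeta\})H$.

For each cycle choose $t$ with $\kappa^{it}=\lambda^q$. Then there are
$a_0,\dots,a_q=a_0$ in $\T$ with $a_{j+1}\kappa_j^{it}=\lambda a_j$. Let $V_0$ be
the unitary on $eH$ which equals $a_jw_{\zeta_j}$ on $Q(\{\zeta_j\})H$. It
commutes with $B$, and $ecV_0=\lambda V_0ec$ on $eH$ by Lemma \ref{lem:local}.

Let $X^k$ be the linear span of the products $b_0cb_1\cdots cb_k$ with
$b_i\in B$. Then $(X^l)^*X^k\subset X^{k-l}$ for $k\ge l$. Since $e$ commutes
with $B$ and $ec=ece$, we have $exV_0=\lambda^kV_0ex$ on $eH$ for $x\in X^k$.
Consequently, for $x\in X^k$, $y\in X^l$, $k\ge l$ and $\xi,\xi'\in eH$,
\[
 \langle\lambda^{-k}xV_0\xi,\lambda^{-l}yV_0\xi'\rangle
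 =\lambda^{l-k}\langle ey^*xV_0\xi,V_0\xi'\rangle=\langle x\xi,y\xi'\rangle .
\]
Thus $V(x\xi)=\lambda^{-k}xV_0\xi$ defines a unitary on
$H_1=\overline{\spn}\bigcup_kX^keH$. This subspace reduces $u$ and $c$, because
$c^*eH\subset eH$. On it $V^*uV=u$ and $V^*cV=\lambda c$. So \eqref{eq:goal}
holds on $H_1$.

Now work on $H_2=H\ominus H_1$, where $Q(\Pi)=0$. Let $\Pi'$ be the set of
periodic points of $\tau$ at which $\vp$ has no finite angular derivative. Each
$\tau^{-1}(\alpha)$ contains at most one periodic point. Hence $\cL1_{\Pi'}=0$ by
(A2) and (A3), and $Q(\Pi')c=0$ by Lemma \ref{lem:borel}. So $c=Q(E')c$ on $H_2$,
where $E'=E\setminus(\Pi\cup\Pi')$. No cycle of $\tau$ lies in $E'$.

Fix $N\ge1$ and define Borel functions $f_n$, $n\ge1$, as follows. If $k\ge0$ is
the first index with $\tau^k(x)\notin E'$, put $f_n(x)=\lambda^{-k}$. If there is
no such index, put
\[
 f_n(x)=N^{-1/2}\sum_{k=0}^{N-1}\lambda^{-k}\bigl(\tau^k(x)\bigr)^n .
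\]
In the latter case the points $\tau^k(x)$ are distinct. So the Ces\`aro means of
$|f_n|^2$ tend to $1$ everywhere, and they are bounded by $N$.

We also have $|f_n\circ\tau-\lambda f_n|\le2N^{-1/2}$ on $E'$. Apply Lemma
\ref{lem:borel} to $f_n$ and $\overline{f_n}$. It shows that on $H_2$ the
operators
\[
 cf_n(u)-f_n(u)\lambda c,\qquad c^*f_n(u)-f_n(u)(\lambda c)^*
\]
have norm at most $2N^{-1/2}\|c\|$. By telescoping there is a constant $M$,
independent of $n$ and $N$, with
\[
 \|f_n(u)p(u,\lambda c)\xi\|\le\|p(u,c)\|\,\|f_n(u)\xi\|+MN^{-1/2}\|\xi\|,
 \qquad\xi\in H_2.
\]
Taking quadratic Ces\`aro means in $n$ and passing to the limit, we get
\[
 \|p(u,\lambda c)\xi\|\le\bigl(\|p(u,c)\|+MN^{-1/2}\bigr)\|\xi\|.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{rem}
Neither exception can be dropped. If $\vp$ has order $q$, then $c^q=1$. For the
parabolic map $\vp(z)=1/(2-z)$ the spectrum of $C_\vp$ is $[0,1]$ \cite{Co}. All
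its points are non-isolated boundary points, so $c$ has the same spectrum. In
both cases $\gamma$ cannot exist.

Under the hypothesis of the theorem, the essential spectrum of $T_aC_\vp$ is
rotation invariant for every $a\in C(\T)$. For $a=1$ more is known: Chen and Gao
\cite{CG} show that it is a disk for elliptic and hyperbolic non-automorphisms.
\end{rem}

\section{Symbols with continuous singular mass}

Define $W=M_{1_E}C$, so that $Wf=f\circ\tau$ on $E$ and $Wf=0$ off $E$. By
\eqref{eq:joint}, $W^*f=\cL f$ and $W^*M_fW=M_{\cL f}$ for bounded Borel $f$.

\begin{prop}\label{prop:cont}
The following are equivalent:
\begin{enumerate}
\item $s_\vp$ is continuous;
\item $B_\vp=C(\T)$;
\item $c^*c\in C(\T)$.
\end{enumerate}
In this case $C-W$ is compact, $\cL$ preserves $C(\T)$, and $c^*ac=\cL a$ for
$a\in C(\T)$.
\end{prop}

\begin{proof}
Assume (1). By Dini's theorem,
\[
 \varepsilon_r=\|\cL_r1-s_\vp\|_\infty=\sup_\alpha\int_{D_r}h_\alpha\,dm
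\]
tends to $0$. So $\cL_ra\to\cL a$ uniformly, and $\cL a$ is continuous. By
\eqref{eq:schur1}, $\|M_{1_{D_r}}C\|^2\le\varepsilon_r$. Hence $C-W$ is the norm
limit of the compact operators $M_{1_{\{|\vp|\le r\}}}C$. Therefore
$c^*ac=\cL a$, and (2) holds. Clearly (2) implies (3).

Assume that $c^*c=a\in C(\T)$. The unit vectors
$k_r=\sqrt{1-r^2}/(1-r\overline\alpha z)$ tend weakly to $0$ as $r\uparrow1$, so
$\|C_\vp k_r\|^2\to a(\alpha)$. On the other hand, as in \cite{CM},
\[
 \|C_\vp k_r\|^2=\operatorname{Re}\frac{\alpha+r\vp(0)}{\alpha-r\vp(0)}
 -\int\frac{1-|\vp|^2}{|\alpha/r-\vp|^2}\,dm .
\]
By monotone convergence this tends to
$\|\mu_\alpha\|-\int h_\alpha\,dm=s_\vp(\alpha)$. Thus $s_\vp=a$.
\end{proof}

In the next two lemmas $s_\vp$ is continuous, $A=C(\T)$ and $X=X_\vp$. Sending
$acb$ to $a(x)b(\alpha)$ identifies $X$ with the Hausdorff completion of
$C(\T^2)$ for the structure
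\begin{equation}\label{eq:module}
\begin{split}
 (a\cdot\xi\cdot b)(x,\alpha)&=a(x)\xi(x,\alpha)b(\alpha),\\
 (\xi|\eta)_A(\alpha)&=\int\overline{\xi(x,\alpha)}\,\eta(x,\alpha)\,
 d\sigma_\alpha(x).
\end{split}
\end{equation}
The element $c$ becomes the constant function $1$. The maps $a\mapsto M_a$ and
$acb\mapsto M_aWM_b$ form a representation of $X$ on $L^2$.

Let $\Omega=\Omega_\vp$ be the union of the open arcs across which $\vp$
continues analytically with unimodular values. On $\Omega$ the map $\tau$ is an
orientation preserving local diffeomorphism. If some $\mu_\beta$ vanishes on an
open arc, then that arc lies in $\Omega$, by \eqref{eq:herglotz}. The next lemma
may be compared with the description of regular vertices of topological quivers
in \cite{MT}.

\begin{lem}\label{lem:ideal}
We have $I_X=C_0(\Omega)$, and the representation on $L^2$ is covariant.
\end{lem}

\begin{proof}
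Let $a\ge0$ have compact support in an open arc of $\Omega$ on which $\tau$ is
injective. Put $b=(a|\vp'|)^{1/2}$. By (A2) and (A3), $M_bWW^*M_b=M_a$. The
representation is isometric on $X$, so this implies $\phi(a)=\theta_{bc,bc}$.
Such functions span a dense subspace of $C_0(\Omega)$. Every point of $\Omega$ is
an atom of some $\sigma_\alpha$, so the functions in $\ker\phi$ vanish on
$\Omega$. Thus $C_0(\Omega)\subset I_X$, and covariance holds on $C_0(\Omega)$.

Conversely, write $I_X=C_0(U)$. Evaluation of the inner product at $\alpha$ turns
$X$ into $L^2(\sigma_\alpha)$. It turns an element of $K(X)$ into a compact
operator whose norm is continuous in $\alpha$. (For $\sum\theta_{\xi_i,\eta_i}$
this norm is that of the product of the square roots of the two Gram matrices.)
Apply this to $\phi(b)$ for $b\in C_0(U)$. We see that $U\cap\supp\sigma_\alpha$
is discrete, and that $\|b\|_{L^\infty(\sigma_\alpha)}$ is continuous in $\alpha$.

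Fix $\zeta\in U$. For a closed arc $I\subset U$ with $\zeta$ in its interior,
consider the set of $\alpha$ such that $\supp\sigma_\alpha$ meets $I$. It is
nonempty, since $\phi$ is injective on $I_X$. It is closed, as we see by taking
$b=1$ on $I$ with support arbitrarily close to $I$. By compactness,
$\zeta\in\supp\sigma_\alpha$ for some $\alpha$. Then $\zeta$ is an atom of
$\sigma_\alpha$, so $\zeta\in E$ and $\tau(\zeta)=\alpha$.

Hence $U\subset E$, and $\mu_\beta=\sigma_\beta$ on $U$ for all $\beta$. If
$\beta\ne\alpha$, then $\zeta$ is not an atom of $\sigma_\beta$, so $\mu_\beta$
vanishes near $\zeta$. Thus $\zeta\in\Omega$.
\end{proof}

We obtain a $*$-homomorphism $\rho$ from $\cO_X$ onto $C^*(M_z,W)$. The following
argument goes back to Cuntz \cite{Cu}, and a version using a finite basis appears
in \cite{H}. Here the representation $\rho$ takes the place of the basis.

\begin{lem}\label{lem:cut}
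Suppose that $\vp$ is not of finite order. For every nonzero positive
$T\in\cO_X$ there are $y\in\cO_X$ and a nonzero positive $b\in A$ with
$y^*Ty\ge b$.
\end{lem}

\begin{proof}
The map $\tau^{-1}$ preserves null sets, and $C_\vp h=h\circ\tau$ a.e.\ on $E$.
So $\vp^{\circ k}=\tau^k$ a.e.\ on the domain of $\tau^k$. Since
$\vp^{\circ k}-z$ is a nonzero element of $H^\infty$ for $k\ge1$, the periodic
points of $\tau$ form a null set.

Let $S\in\cO_X$ correspond to $c\in X$, and let $X^k$ be the span of the products
$a_0Sa_1\cdots Sa_k$ with $a_i\in A$. The sets $X^k(X^l)^*$ span a dense
$*$-subalgebra. Let $\mathbb E$ be the faithful expectation onto $\cO_X^\gamma$.
We may assume $\|\mathbb E(T)\|=1$. Choose a positive $T'$ with $\|T-T'\|<1/4$ in
the span of the $X^k(X^l)^*$ with $k,l\le n$, for some $n$. Write its terms of
degree zero as
\[
 \mathbb E(T')=T_0+\dots+T_n,\qquad T_l\in\spn X^l(X^l)^* .
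\]
For $j\le n$ and $\xi\in X^j$ put $a_\xi=\xi^*(T_0+\dots+T_j)\xi\in A$. Then
$\xi^*T'\xi-a_\xi$ is a finite sum of terms
\begin{equation}\label{eq:terms}
 \eta\eta'^*,\qquad\eta\in X^k,\ \eta'\in X^l,\ (k,l)\ne(0,0).
\end{equation}
If $j=n$, each of these terms has $k=0$ or $l=0$.

Put $G_j=\T\setminus E$ for $j<n$ and $G_n=\T$. The sets $\tau^{-j}(G_j)$
partition $\T$. The vectors $\rho(\xi)f$ with $\xi\in X^j$ and $f\in L^2(G_j)$
span a dense subspace of $L^2(\tau^{-j}(G_j))$. This space is invariant under
$\rho(T_l)$ for $l\le j$ and annihilated by $\rho(T_l)$ for $l>j$. By (P2), the
positive operator $\rho(\mathbb E(T'))$ has norm greater than $3/4$. Hence for
some $j$ there is a finite sum $v=\sum\rho(\xi_i)f_i$ of such vectors with
\[
 \langle\rho(T_0+\dots+T_j)v,v\rangle>\tfrac34\|v\|^2 .
\]
With $\xi_\alpha=\sum f_i(\alpha)\xi_i$, this reads
\[
 \int_{G_j}a_{\xi_\alpha}(\alpha)\,dm(\alpha)>
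 \tfrac34\int_{G_j}(\xi_\alpha^*\xi_\alpha)(\alpha)\,dm(\alpha).
\]
So there are a nonperiodic point $\beta\in G_j$ and $\xi\in X^j$ with
$a_\xi(\beta)>\frac34(\xi^*\xi)(\beta)$. Since $|a_\xi|$ is dominated by a
multiple of $\xi^*\xi$, we can normalize so that $(\xi^*\xi)(\beta)=1$.

Let $e_i\in A$ decrease pointwise to $1_{\{\beta\}}$, with $0\le e_i\le1$. For
$\eta\in X^k$ and $k\ge1$, the function $\eta^*e_i^2\eta$ is at most a fixed
multiple of $\cL^k(e_i^2)$, which decreases to $\cL^k1_{\{\beta\}}$. If $j<n$,
then $\beta\notin E$ and this limit is zero. Dini's theorem gives
$\|e_i\eta\|\to0$. If $j=n$, the limit vanishes at $\beta$, because $\beta$ is
not periodic. Dini's theorem applied to $e_i^2\cL^k(e_i^2)$ gives
$\|e_i\eta e_i\|\to0$.

In both cases, by \eqref{eq:terms}, some $e=e_i$ satisfies
$\|e(\xi^*T'\xi-a_\xi)e\|<1/4$. Then
\[
 e\xi^*T\xi e\ge a:=e^2\bigl(a_\xi-\tfrac14\xi^*\xi\bigr)-\tfrac14,
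 \qquad a(\beta)>\tfrac14 .
\]
Here we have taken the $T_l$ self-adjoint, as we may, so that $a$ is real. Take
$y=\xi ea_+$ and $b=a_+^3$, where $a_+=\max(a,0)$.
\end{proof}

This leads to the second main theorem.

\begin{thm}\label{thm:sharp}
For an analytic self-map $\vp$ of $\D$ the following are equivalent.
\begin{enumerate}
\item There are a Hilbert bimodule $X$ over $C(\T)$ and an isomorphism
$\OC_\vp\to\cO_X$ which is the identity on $C(\T)$ and sends $c$ into $X$.
\item The singular mass $s_\vp$ is continuous and $\vp$ is not of finite order.
\end{enumerate}
In this case we can take the bimodule \eqref{eq:module}, with $c$ corresponding
to $1$, and $\OC_\vp$ is also isomorphic to $C^*(M_z,W)$. Condition \textup{(2)}
holds for every inner function $\vp$ which is not of finite order.
\end{thm}

\begin{proof}
If (1) holds, then $c^*c\in C(\T)$, so $s_\vp$ is continuous by Proposition
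\ref{prop:cont}. The gauge action of $\cO_X$ rules out $c^q=1$.

Assume (2). Since $C-W$ is compact, both $M_z$ and $W$ commute with $P$ modulo
compact operators. Compression to $H^2$ therefore gives a $*$-homomorphism from
$C^*(M_z,W)$ onto $\OC_\vp$ with $M_z\mapsto u$ and $W\mapsto c$. Its composition
with $\rho$ is injective on $C(\T)$. By Lemma \ref{lem:cut}, every nonzero ideal
of $\cO_X$ has nonzero intersection with $C(\T)$. So both maps are isomorphisms.

If $\vp$ is inner, then $s_\vp(\alpha)=\|\mu_\alpha\|=p_{\vp(0)}(\alpha)$, which
is continuous.
\end{proof}

\begin{rem}
For a finite Blaschke product $R$ we have
$\sigma_\alpha=\sum_{R(x)=\alpha}|R'(x)|^{-1}\delta_x$. If $R(0)=0$ and
$\deg R\ge2$, multiplication by $|R'|^{-1/2}$ carries \eqref{eq:module} onto the
bimodule of $\cO_R(J_R)$. We recover the isomorphism of \cite{HW}, including its
formula for the image of $C_R$.
\end{rem}

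Call a closed set $F\subset\T$ \emph{invariant} if $\supp\sigma_\alpha\subset F$
for all $\alpha\in F$ and $\tau(F\cap\Omega)\subset F$. Let
$N(\vp)\in\{0,1,\dots,\infty\}$ be the number of components of $\Omega_\vp$, and
let $\Z^{(N)}$ be the free abelian group of rank $N$.

\begin{cor}\label{cor:K}
Let $\vp$ satisfy the conditions of Theorem \ref{thm:sharp}. Then $\OC_\vp$ is
nuclear and satisfies the UCT. It is simple if and only if $\emptyset$ and $\T$
are the only invariant closed sets. If $\vp$ is not a finite Blaschke product,
then
\[
 (K_0(\OC_\vp),[1])\cong(\Z\oplus\Z^{(N(\vp))},(1,0)),\qquad
 K_1(\OC_\vp)=\Z[u]\cong\Z .
\]
\end{cor}

\begin{proof}
The first statement is (P4). For $I=C_0(\T\setminus F)$, the first condition of
(P3) says that $\supp\sigma_\alpha\subset F$ for $\alpha\in F$. The second says
that each $a\in C_0(\Omega)$ vanishing on $\Omega\cap\tau^{-1}(F)$ vanishes on
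$F$, that is, $\tau(F\cap\Omega)\subset F$. With Lemma \ref{lem:cut} this gives
the criterion for simplicity.

Let $I\subset\Omega$ be a small open arc. The submodule $\overline{C_0(I)X}$ is
isomorphic to $C_0(\tau(I))$, with left action $a\mapsto a\circ(\tau|_I)^{-1}$.
As $\tau$ preserves orientation, $[X]$ and $\iota_*$ induce the same map
$K_1(C_0(I))\to K_1(C(\T))$. The images of the groups $K_1(C_0(I))$ generate
$K_1(C_0(\Omega))\cong\Z^{(N(\vp))}$. Hence $\iota_*-[X]=0$ on $K_1$.

If $\vp$ is not a finite Blaschke product, then $\Omega\ne\T$ and
$K_0(C_0(\Omega))=0$. Now (P4) gives $K_1(\OC_\vp)\cong K_1(C(\T))$ and an exact
sequence
\[
 0\to\Z[1]\to K_0(\OC_\vp)\to\Z^{(N(\vp))}\to0,
\]
which splits.
\end{proof}

For a Blaschke product of finite degree $n\ge2$, the map $\iota_*-[X]$ on $K_0$
is multiplication by $1-n$. The same sequence then gives the groups found in
\cite{HW,H}:
\begin{equation}\label{eq:finite}
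 (K_0,[1])\cong(\Z/(n-1)\Z\oplus\Z,(1,0)),\qquad K_1=\Z[u]\cong\Z .
\end{equation}

\section{Inner functions and their Julia sets}

Let $\vp$ be an inner function which is not an automorphism. We put
$\deg\vp=\infty$ unless $\vp$ is a finite Blaschke product. The \emph{Julia set}
$J_\vp$ is the set of points of $\T$ having no neighborhood on which all iterates
of $\vp$ extend meromorphically and form a normal family. For finite degree this
is the usual Julia set, and in general it contains $\T\setminus\Omega$. So it is
closed and nonempty.

If $\vp$ fixes a point $a\in\D$, then $J_\vp=\T$. Indeed the iterates tend to $a$
in $\D$ and their reflections tend to $1/\overline a$ outside, so no subsequence
has a meromorphic limit near a point of $\T$.

\begin{lem}\label{lem:julia}
The set $J_\vp$ is invariant. If $J_\vp=\T$ and $b\in C(\T)$ is positive and
nonzero, then $\cL^nb$ is strictly positive on $\T$ for some $n$.
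\end{lem}

\begin{proof}
Near $\zeta\in\Omega$ the map $\vp$ is biholomorphic, so $\zeta\in J_\vp$ if and
only if $\tau(\zeta)\in J_\vp$. Since
$\supp\sigma_\alpha\subset(\T\setminus\Omega)\cup\tau^{-1}(\alpha)$, the set
$J_\vp$ is invariant.

Let $\mu_\alpha^n$ be the Aleksandrov-Clark measures of the inner function
$\vp^{\circ n}$. By Proposition \ref{prop:cont},
$\cL^nb(\alpha)=\int b\,d\mu^n_\alpha$. The degree of $\vp^{\circ2}$ is at least
four, so by \eqref{eq:herglotz} each $\supp\mu_\alpha^2$ has at least three
points. By (A1) and compactness there is $\delta>0$ such that each
$\supp\mu^2_\alpha$ contains three points at mutual distances at least $\delta$.

Suppose that for every $n$ the function $\cL^{n+2}b$ has a zero $\alpha_n$. Then
$\cL^nb$ vanishes on $\supp\mu^2_{\alpha_n}$. Let $I$ be an open arc on which
$b>0$. For $\beta\in\supp\mu^2_{\alpha_n}$ we have $\mu^n_\beta(I)=0$. By
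\eqref{eq:herglotz}, $\vp^{\circ n}$ extends meromorphically to
$\hat{\mathbb C}\setminus(\T\setminus I)$ and omits $\beta$ there. Thus each
iterate omits three $\delta$-separated values. The M\"obius maps sending such
triples to $0,1,\infty$ form a compact family. By Montel's theorem the iterates
are normal near $I$, which contradicts $J_\vp=\T$.
\end{proof}

\begin{cor}\label{cor:class}
Let $\vp$ and $\chi$ be inner functions which are not automorphisms.
\begin{enumerate}
\item $\OC_\vp$ is simple if and only if $J_\vp=\T$, and it is then purely
infinite. This holds in particular if $\vp$ has a fixed point in $\D$.
\item If $J_\vp=J_\chi=\T$, then the following are equivalent:
\begin{enumerate}
\item $\TC_\vp\cong\TC_\chi$;
\item $\OC_\vp\cong\OC_\chi$;
\item $\deg\vp=\deg\chi$ and $N(\vp)=N(\chi)$.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $J_\vp\ne\T$, then $\OC_\vp$ is not simple, by Corollary \ref{cor:K} and
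Lemma \ref{lem:julia}. Let $J_\vp=\T$, and let $T\in\OC_\vp$ be positive and
nonzero. With $y,b$ from Lemma \ref{lem:cut} and $n$ from Lemma \ref{lem:julia},
the element $c^{*n}y^*Tyc^n\ge\cL^nb$ is invertible. So $v^*Tv=1$ for some $v$.
Hence $\OC_\vp$ is simple and purely infinite.

(2) The compact operators form the smallest nonzero ideal, so (a) implies (b). By
Corollary \ref{cor:K} and \eqref{eq:finite}, the order of $[1]$ in $K_0$
determines the degree. For infinite degree the rank of $K_0$ is $1+N(\vp)$, and
for finite degree $N(\vp)=1$. So (b) implies (c).

Assume (c). The triples $(K_0,[1],K_1)$ of the two quotients are then isomorphic,
and (b) holds by the Kirchberg-Phillips theorem \cite{Ph}. For (a) we use
\cite[Theorem 5.9]{GR}. It states that unital extensions of unital Kirchberg
algebras in the UCT class by stable AF algebras are classified by the six-term
exact sequence, with the classes of the units and the order on all three
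$K_0$-groups.

Since $T_z$ has index $-1$, the index map from $K_1(\OC_\vp)=\Z[u]$ to
$K_0(K(H^2))$ is an isomorphism. Hence $K_1(\TC_\vp)=0$, and
$K_0(\TC_\vp)\to K_0(\OC_\vp)$ is an isomorphism preserving the unit. Every
element of $K_0(\OC_\vp)$ is the class of a projection, by pure infiniteness.
Projections lift modulo the compact operators, so every element of
$K_0(\TC_\vp)$ is positive too. The same holds for $\chi$. Thus the two
invariants are isomorphic, and (a) follows.
\end{proof}

\begin{ex}
Every nonempty closed set $F\subset\T$ is the set of accumulation points of the
zeros of a Blaschke product $\vp$ with $\vp(0)=0$. Then
$\Omega_\vp=\T\setminus F$. So all values $N=0,1,\dots,\infty$ occur in infinite
degree. For
\[
 \vp(z)=z\exp\frac{z+1}{z-1}
\]
we have $N(\vp)=1$. Here $\OC_\vp$ is simple and purely infinite, with
$K_0\cong\Z^2$ and $K_1\cong\Z$.
\end{ex}

\begin{ex}
Let $\chi$ map $\D$ conformally onto the upper half of $\D$. By (A2) and (A3),
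$s_\chi=|(\chi^{-1})'|$ on the open upper semicircle and $s_\chi=0$ elsewhere.
This function is continuous, because $(\chi^{-1})'$ vanishes at the corners
$\pm1$. So Theorem \ref{thm:sharp} applies, although $\chi$ is not inner and
$C_\chi$ is not compact.

Now let $\theta$ be inner with $\Omega_\theta=\emptyset$, so that all its
Aleksandrov-Clark measures have full support. Put $\vp=(\chi\circ\theta)^3$. By
Proposition \ref{prop:cont}, $s_\vp$ is continuous and
$\cL_\vp=\cL_{z^3}\cL_\chi\cL_\theta$ on $C(\T)$. Every point of $\T$ has a cube
root in the open upper semicircle. Hence $\cL_\vp b$ is strictly positive for
every nonzero continuous $b\ge0$. As in the proof of Corollary \ref{cor:class},
$\OC_\vp$ is simple and purely infinite, although $\vp$ is not inner.
\end{ex}

\begin{thebibliography}{99}

\bibitem{CG} R.-Y. Chen and Y.-X. Gao, \emph{The spectrum and essential spectrum
of composition operators on $H^2(\D)$}, arXiv:2612.33024.

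\bibitem{CM} J. A. Cima and A. L. Matheson, \emph{Essential norms of composition
operators and Aleksandrov measures}, Pacific J. Math. \textbf{179} (1997).

\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy
Transform}, Amer. Math. Soc., 2006.

\bibitem{CMS} D. Courtney, P. S. Muhly and S. W. Schmidt, \emph{Composition
operators and endomorphisms}, Complex Anal. Oper. Theory \textbf{6} (2012).

\bibitem{Co} C. C. Cowen, \emph{Composition operators on $H^2$}, J. Operator
Theory \textbf{9} (1983).

\bibitem{CoM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on
Spaces of Analytic Functions}, CRC Press, 1995.

\bibitem{Cu} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. \textbf{57} (1977).

\bibitem{Ex} R. Exel, \emph{A new look at the crossed-product of a $C^*$-algebra
by an endomorphism}, Ergodic Theory Dynam. Systems \textbf{23} (2003).

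\bibitem{GR} J. Gabe and E. Ruiz, \emph{The unital Ext-groups and classification
of $C^*$-algebras}, Glasg. Math. J. \textbf{62} (2020); arXiv:1810.10947.

\bibitem{H} H. Hamada, \emph{Quotient algebras of Toeplitz-composition
$C^*$-algebras for finite Blaschke products}, Complex Anal. Oper. Theory
\textbf{8} (2014); arXiv:1110.4426.

\bibitem{HW} H. Hamada and Y. Watatani, \emph{Toeplitz-composition
$C^*$-algebras for certain finite Blaschke products}, Proc. Amer. Math. Soc.
\textbf{138} (2010), 2113--2123.

\bibitem{IMV} M. Ionescu, P. S. Muhly and V. Vega, \emph{Markov operators and
$C^*$-algebras}, Houston J. Math. \textbf{38} (2012).

\bibitem{J1} M. T. Jury, \emph{The Fredholm index for elements of
Toeplitz-composition $C^*$-algebras}, Integral Equations Operator Theory
\textbf{58} (2007).

\bibitem{J2} M. T. Jury, \emph{Completely positive maps induced by composition
operators}, preprint.

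\bibitem{KW} T. Kajiwara and Y. Watatani, \emph{$C^*$-algebras associated with
complex dynamical systems}, Indiana Univ. Math. J. \textbf{54} (2005).

\bibitem{Kak} E. T. A. Kakariadis, \emph{A note on the gauge invariant uniqueness
theorem for $C^*$-correspondences}, arXiv:1404.2569.

\bibitem{K1} T. Katsura, \emph{On $C^*$-algebras associated with
$C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004).

\bibitem{K2} T. Katsura, \emph{Ideal structure of $C^*$-algebras associated with
$C^*$-correspondences}, Pacific J. Math. \textbf{230} (2007).

\bibitem{KMM} T. L. Kriete, B. D. MacCluer and J. L. Moorhouse,
\emph{Toeplitz-composition $C^*$-algebras}, J. Operator Theory \textbf{58}
(2007), 135--156.

\bibitem{Kw} B. K. Kwa\'sniewski, \emph{Exel's crossed product and crossed
products by completely positive maps}, Houston J. Math. \textbf{43} (2017).

\bibitem{MT} P. S. Muhly and M. Tomforde, \emph{Topological quivers}, Internat.
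J. Math. \textbf{16} (2005).

\bibitem{Ph} N. C. Phillips, \emph{A classification theorem for nuclear purely
infinite simple $C^*$-algebras}, Doc. Math. \textbf{5} (2000).

\bibitem{Pi} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both
Cuntz-Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun.
\textbf{12} (1997).

\bibitem{Q} K. S. Quertermous, \emph{Fixed point composition and
Toeplitz-composition $C^*$-algebras}, arXiv:1205.5786.

\end{thebibliography}

\end{document}
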